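\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\On}{\mathrm{On}_2}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Cubic and quintic closures in Conway's field of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nim addition and nim multiplication turn the ordinals into an algebraically closed
field $\On$. Conway showed that its first algebraically closed initial segment is
$\tau=\omega^{\omega^\omega}$ and asked for the next one. That ordinal is the limit of
the least $n$-closed ordinals above $\tau$, where a field is $n$-closed if all
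polynomials of degree at most $n$ split in it. These ordinals have been known only for
$n\leq 2$.

We determine all $n$-closed ordinals above $\tau$ for $n=3,4,5$. For $n=3$ and $n=4$
they are the values of the Veblen function $\varphi_2$, and for $n=5$ they are the
values of $\varphi_4$.

We also bound the $n$-closures for every $n$. It follows that the next algebraically
closed ordinal is at most the small Veblen ordinal, and in particular is recursive.
Its exact value remains open.
\end{abstract}

\section{Introduction}

This article is about the ordinals that are subfields of Conway's field $\On$. The
elements of $\On$ are the ordinals, and its operations are the simplest ones that make
them a field \cite[Chapter 6]{Conway}. As each ordinal is the set of its predecessors,
it makes sense to ask which ordinals are fields, and which equations can be solved in
them. An ordinal that is an algebraically closed field is transcendental over its
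predecessors, and is called a \emph{transcendental}.

Conway proved that the first transcendental is $\tau=\omega^{\omega^\omega}$, and
Lenstra \cite{Lenstra77} made the arithmetic below $\tau$ effective. Conway also asked
for the second transcendental, which we denote by $\tau_1$. It is an algebraic closure
of a rational function field over $\tau$.

Call a field \emph{$n$-closed} if every polynomial of degree at most $n$ splits in it.
Then $\tau_1$ is the supremum, over $n$, of the least $n$-closed ordinal above $\tau$.
Lenstra \cite{Lenstra78} showed that for $n=2$ this ordinal is $\varepsilon_0$. He left
as an exercise that the following $2$-closed ordinal is $\varepsilon_1$; see also
\cite{Siegel}. Recently R\^{\i}\c{s}noveanu \cite{Ris} proved that the $2$-closed
ordinals continue with $\varepsilon_\alpha$ for all $\alpha\leq\tau$, and singled out
the computation of the $n$-closures as the way towards Conway's question. To our
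knowledge no $n$-closure with $n\geq 3$ has been determined, and no explicit upper
bound for $\tau_1$ has been published.

Here we settle the cases $n=3,4,5$. For every ordinal $\alpha>\tau$ we prove
(Theorem~\ref{thm:main}) that
\begin{align*}
\alpha\text{ is $3$-closed}\iff\alpha\text{ is $4$-closed}
   &\iff \alpha\text{ is a value of }\varphi_2,\\
\alpha\text{ is $5$-closed}&\iff \alpha\text{ is a value of }\varphi_4,
\end{align*}
where the $\varphi_i$ are the Veblen functions. Thus the cubic closure of the function
field is $\varphi_2(0)$ and its quintic closure is $\varphi_4(0)$. As a consequence we
can list all fields up to $\varphi_4(0)$. For larger $n$ we obtain upper bounds. The
least $6$-closed ordinal above $\tau$ is at most the Feferman--Sch\"utte ordinal
$\Gamma_0$ (Theorem~\ref{thm:six}), and $\tau_1$ is at most the small Veblen ordinal
(Theorem~\ref{thm:svo}). We do not determine $\tau_1$ itself.

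The proofs compare two iterations. On the algebraic side one closes a field under the
roots of a family of polynomials $g(x)+c$, with $g$ fixed and $c$ varying. On the
ordinal side one passes from a normal function to the enumeration of its fixed points.
A monotonicity argument shows that one family costs at most one such passage. The
harder direction is that the relevant families cost no less. For this we show that the
successor fields in Conway's tower are Hilbertian, and that each of them forces a new
constant $c$ to be used.

Three ingredients are borrowed. Following the image of $x\mapsto x^2+x$ along a
quadratic tower goes back to Lenstra \cite{Lenstra78} and is developed in \cite{Ris}.
Comparing an extension with a conjugate of itself is the device behind Weissauer's
theorem \cite{Weissauer}. Our treatment of the quintic is the characteristic two form
of Klein's icosahedral solution \cite{Klein}, written with Dickson's invariant
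\cite{Dickson}; the Galois group of the trinomial that appears is well known
\cite{Abhyankar}.

\paragraph{Layout.} Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:tower} describes the tower of fields between two consecutive
transcendentals. In Section~\ref{sec:quad} we count the quadratic steps in this tower,
which is needed for everything that follows. Section~\ref{sec:main} contains the
classification for $n=3,4,5$, and Section~\ref{sec:upper} gives the upper bounds in
higher degrees.

\section{Nim arithmetic, Veblen functions and Hilbertian fields}\label{sec:prelim}

We begin by fixing notation and stating the facts on which we rely.

\subsection{The field $\On$}

\begin{notation}
Arithmetic on field elements is that of $\On$, unless it is enclosed in square
brackets, in which case it is ordinal arithmetic. Arithmetic on indices and on order
types is always ordinal arithmetic. We write $\ot(X)$ for the order type of a set $X$
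of ordinals.

A \emph{field ordinal} is an ordinal that is a subfield of $\On$. If $K$ is a field
ordinal, then $K^+$ is the next one, and $s_K$ is the ordinal $K$ regarded as an
element of $K^+$.
\end{notation}

The field $\On$ has characteristic two. Its addition is binary addition without
carries, applied to the expansions of ordinals as decreasing sums of ordinal powers of
$2$. The ordinals that are additive subgroups are exactly these powers of $2$.

We order polynomials first by degree and then lexicographically, starting from the
leading coefficient. The following is due to Conway \cite{Conway}. Detailed statements
and proofs can be found in \cite[Chapter VIII]{Siegel} and \cite[Section 2]{Ris}.

\begin{theorem}\label{thm:conway}
Let $K$ be a field ordinal.
\begin{enumerate}
\item If $K$ is not algebraically closed, let $p_K$ be the least nonconstant
polynomial over $K$ without a root in $K$. Then $p_K$ is monic and irreducible, $s_K$
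is a root of it, and $K^+=K(s_K)=[K^{\deg p_K}]$.
\item If $K$ is algebraically closed, then $s_K$ is transcendental over $K$ and
$K^+=K(s_K)=[K^K]$.
\item In both cases, $a+bs_K=[K\cdot b+a]$ for all $a,b\in K$.
\item The least algebraically closed field ordinal is $\tau=[\omega^{\omega^\omega}]$.
\end{enumerate}
\end{theorem}

We call an ordinal $n$-closed if it is an $n$-closed field. The field ordinals, the
$n$-closed ordinals and the transcendentals are each closed under suprema. A field
containing $\tau$ contains all roots of unity of odd order, so Kummer theory applies
to it in odd degrees.

\subsection{Veblen functions}

The function $\varphi_0$ is $\xi\mapsto\omega^\xi$. For $a>0$, the function
$\varphi_a$ enumerates the common fixed points of the $\varphi_b$ with $b<a$. The
values of $\varphi_1$ are the $\varepsilon$-numbers, and all of them exceed $\tau$. An
ordinal $\alpha>0$ is \emph{strongly critical} if it is a fixed point of $\varphi_a$
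for all $a<\alpha$. The least such ordinal is $\Gamma_0$.

We also use Veblen's functions of finitely many arguments \cite{Veblen,Schuette}. For
a sequence $\bar a=(a_n,\dots,a_1)$ of ordinals, write
$\varphi_{\bar a}(\xi)=\varphi(a_n,\dots,a_1,\xi)$. Leading zeros are ignored, and
sequences are ordered like the coefficient sequences of polynomials. This is a
well-order. Each $\varphi_{\bar a}$ is a normal function, whose values are
$\varepsilon$-numbers if $\bar a\neq 0$. We need one further standard property.

\begin{lemma}\label{lem:veblen}
If $\alpha$ is a value of $\varphi_{\bar a}$, and $\bar b<\bar a$ has all its entries
below $\alpha$, then $\varphi_{\bar b}(\alpha)=\alpha$.
\end{lemma}

The \emph{small Veblen ordinal} is the supremum of the ordinals $\varphi(1,0,\dots,0)$.
It is a recursive ordinal.

Note that a limit ordinal $\alpha$ is a fixed point of a normal function exactly when
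the values of that function below $\alpha$ have order type $\alpha$. Note also that
every nonempty final segment of an $\varepsilon$-number $\alpha$ has order type
$\alpha$.

\subsection{Hilbertian fields}

We use Hilbertian fields in the sense of \cite{FJ}, that is, with respect to separable
polynomials. The next theorem gathers results from \cite[Chapters 12 and 13]{FJ}.
Item~\ref{it:weiss} is Weissauer's theorem \cite{Weissauer}.

\begin{theorem}\label{thm:hilbert}\
\begin{enumerate}
\item\label{it:basic} Rational function fields are Hilbertian. Finite separable
extensions and purely inseparable extensions of Hilbertian fields are Hilbertian.
\item\label{it:spec} Let $F$ be Hilbertian, let $F'/F$ be finite and separable, and
let $f\in F'[T_1,\dots,T_r,x]$ be monic and separable in $x$. Then there is
$\bar u\in F^r$ such that $f(\bar u,x)$ is separable and has the same Galois group
over $F'$ as $f$ has over $F'(T_1,\dots,T_r)$.
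\item\label{it:weiss} If $N$ is a Galois extension of a Hilbertian field, then every
proper finite separable extension of $N$ is Hilbertian.
\end{enumerate}
\end{theorem}

\section{The tower of field ordinals}\label{sec:tower}

In this section we look at the fields between two consecutive transcendentals, and at
the order in which polynomials acquire their roots there.

\subsection{Between two transcendentals}

Fix a transcendental $\theta$ and put $t=s_\theta$. Define $K_0=\theta^+=\theta(t)$
and $K_{\xi+1}=K_\xi^+$, and take unions at limits. We stop when we reach an
algebraically closed field $\theta'$. This must happen, since all the $K_\xi$ up to
that point are algebraic over $K_0$. Thus $\theta'$ is the next transcendental, and it
is an algebraic closure of $K_0$.

\begin{lemma}\label{lem:tower}\
\begin{enumerate}
\item $K_\omega$ is the perfect closure of $K_0$. Hence $K_\xi$ is perfect for all
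$\xi\geq\omega$.
\item If $\alpha$ is an $\varepsilon$-number with $\theta<\alpha\leq\theta'$, then
$K_\alpha=\alpha$.
\item Every $\varepsilon$-number is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
Over an imperfect field, the least polynomial without a root has the form $x^2+c$. The
only inseparable quadratic extension of $\theta(t)$ is $\theta(t^{1/2})$. So
$K_n=\theta(t^{1/2^n})$ by induction on $n$, which proves the first item.

By Theorem~\ref{thm:conway} and induction, $\xi\leq K_\xi\leq[K_0^{\omega^\xi}]$. Since
$K_0=[\theta^\theta]<\alpha$, we have $K_\xi<\alpha$ for all $\xi<\alpha$. The second
item follows.

Finally, an $\varepsilon$-number is either a limit of transcendentals or lies in one
of the intervals $(\theta,\theta']$.
\end{proof}

\subsection{Successor fields are Hilbertian}

A single step of the tower need not be a normal extension. However, the whole stretch
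that leads up to a given polynomial is normal.

\begin{lemma}\label{lem:normal}
Let $F$ and $N$ be field ordinals with $K_\omega\leq F\leq N<\theta'$. If $F$ contains
the coefficients of $p_N$, then $N/F$ is Galois.
\end{lemma}

\begin{proof}
Since $F$ is perfect, it suffices to show that every $F$-embedding
$\sigma\colon N\to\theta'$ has its image in $N$. We prove $\sigma(K)\subseteq N$ by
induction on the field ordinals $K\in[F,N]$. The initial case and the limit case are
clear. So assume that $K<N$ and $\sigma(K)\subseteq N$.

The polynomial $p_N$ has coefficients in $K$ and no root in $K$, while $p_K$ has a
root in $N$. Hence $p_K<p_N$. We claim that also $\sigma p_K<p_N$. This is clear if
the degrees differ. Otherwise, consider the highest coefficient at which $p_K$ differs
from $p_N$. It is smaller than an element of the ordinal $F$, so it belongs to $F$.
The higher coefficients of $p_K$ belong to $F$ as well. All of these are fixed by
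$\sigma$, and the claim follows.

Therefore $\sigma p_K$ has a root in $N$. Its remaining factor has degree less than
$\deg p_N$, and so splits in $N$. Thus $\sigma(s_K)\in N$, and
$\sigma(K^+)\subseteq N$.
\end{proof}

By a \emph{successor field} we shall mean a field $K_{\xi+1}$ with $\xi\geq\omega$.

\begin{lemma}\label{lem:successor}
Every successor field $F$ is Hilbertian. Consequently $F^+=F(\eta)$, where $\eta=s_F$
satisfies $\eta^2+\eta\in F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tower} and Theorem~\ref{thm:hilbert}.\ref{it:basic}, the field
$K_\omega$ is Hilbertian, and $K_{\xi+1}$ is Hilbertian whenever $\xi\geq\omega$ and
$K_\xi$ is. Let $\xi>\omega$ be a limit. The coefficients of $p_{K_\xi}$ lie in some
smaller successor field, which is Hilbertian by induction. By Lemma~\ref{lem:normal},
$K_\xi$ is Galois over that field. So $K_{\xi+1}$ is Hilbertian by
Theorem~\ref{thm:hilbert}.\ref{it:weiss}.

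A successor field $F$ is perfect, so all polynomials $x^2+c$ have roots in it. It is
Hilbertian, so some polynomial $x^2+x+c$ does not. Hence $p_F$ has the latter form.
\end{proof}

By Lemma~\ref{lem:tower}, the successor fields below an $\varepsilon$-number
$\alpha\in(\theta,\theta']$ have order type $\alpha$. This is the supply from which
all our lower bounds will be drawn.

\subsection{Families of polynomials}

The polynomials that differ only in their constant terms form intervals in our
ordering. We now see how long it can take to work through such an interval.

\begin{definition}
Let $g$ be a nonzero polynomial with constant term $0$. A field ordinal $K$ is
\emph{$g$-ready} if it contains the coefficients of $g$, and every nonconstant
polynomial over $K$ that precedes $g$ has a root in $K$. It is \emph{$g$-closed} if,
in addition, $g+c$ has a root in $K$ for every $c\in K$.
\end{definition}

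If $K$ is $g$-ready but not $g$-closed, then $p_K=g+c_K$ for some $c_K<K$. We call
$c_K$ the \emph{constant used at $K$}.

\begin{lemma}\label{lem:constants}
The map $K\mapsto c_K$ is strictly increasing on the fields that are $g$-ready but not
$g$-closed.
\end{lemma}

\begin{proof}
For every $c\leq c_K$, the polynomial $g+c$ has a root in $K^+$.
\end{proof}

\begin{lemma}\label{lem:closing}
Let $\alpha$ be a $g$-ready $\varepsilon$-number. If the $g$-ready fields below
$\alpha$ have order type $\alpha$, then $\alpha$ is $g$-closed.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is not $g$-closed. Then the $g$-closed fields below $\alpha$ are
bounded in $\alpha$. So the fields below $\alpha$ that are $g$-ready but not
$g$-closed have order type $\alpha$. Lemma~\ref{lem:constants} now gives
$c_\alpha\geq\alpha$, which is absurd.
\end{proof}

\section{Counting quadratic steps}\label{sec:quad}

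Before we turn to higher degrees, we need to know that a $2$-closed ordinal above
$\tau$ is always an $\varepsilon$-number. In \cite{Lenstra78,Ris} this is established
for an initial segment of the $2$-closed ordinals, which is too short for our
purposes.

\subsection{The image of $x^2+x$}

Write $\wp(x)=x^2+x$. This map is additive, and a perfect field $K$ is $2$-closed
exactly when $\wp K=K$.

\begin{definition}
For a perfect field ordinal $K$, let $B(K)$ be the set of those ordinal powers of $2$
below $K$ that are not the leading binary term of any element of $\wp K$.
\end{definition}

Let $\kappa<\kappa'\leq K$ be powers of $2$, and regard them as subgroups of $K$. By
repeatedly cancelling leading terms we see that
\begin{equation}\label{eq:cancel}
B(K)\cap[\kappa,\kappa')=\varnothing\quad\Longrightarrow\quad
\kappa'\subseteq\wp K+\kappa .
\end{equation}
In particular, $K$ is $2$-closed if and only if $B(K)$ is empty. If it is not empty,
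then $p_K=x^2+x+c_K$ with $c_K=\min B(K)$.

Each quadratic step removes one element from $B(K)$ and appends a copy of the whole
set.

\begin{lemma}\label{lem:double}
If $K$ is perfect and not $2$-closed, then
\[
B(K^+)=\bigl(B(K)\setminus\{c_K\}\bigr)\cup\{[K\cdot c]: c\in B(K)\}.
\]
\end{lemma}

\begin{proof}
Put $\eta=s_K$. For $a,b\in K$ we have
\[
\wp(a+b\eta)=(\wp(a)+b^2c_K)+\wp(b)\,\eta .
\]
If $\wp(b)\neq0$ and $c$ is the leading term of $\wp(b)$, then this element has
leading term $[K\cdot c]$, by Theorem~\ref{thm:conway}. If $\wp(b)=0$, then
$b\in\{0,1\}$, and we obtain the elements of $\wp K$ and of $\wp K+c_K$. Their leading
terms are those of $\wp K$ together with $c_K$.
\end{proof}

For this doubling to have any effect, we need the initial set to be long. The next
lemma provides it.

\begin{lemma}\label{lem:seed}
Let $N$ be a $2$-closed ordinal that is either $\tau$ or an $\varepsilon$-number. Let
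$M$ be the least perfect field ordinal above $N$. Then $\ot(B(M))\geq\omega^\omega$ if
$N=\tau$, and $\ot(B(M))\geq N$ otherwise.
\end{lemma}

\begin{proof}
Suppose first that $N$ is algebraically closed. Then $M$ is the perfect closure of
$N(t)$, where $t=s_N$. For $a,b\in N$ with $a\neq 0$, the element $at+b$ has a simple
pole at infinity, so it is not in $\wp(N(t))$. Since $M/N(t)$ is purely inseparable,
it is not in $\wp M$ either. Hence $[N\cdot a]\in B(M)$ for every power of two $a<N$.
These powers have order type $\omega^\omega$ if $N=\tau$, and order type $N$ if $N$ is
an $\varepsilon$-number.

Suppose now that $N$ lies in an interval $(\theta,\theta')$. Then $M=N(s)$, where
$s=s_N$. Consider a successor field $F<N$. We take it so large that it contains the
coefficients of $p_N$, and that $p_N$ has the same Galois group over $F$ as over $N$.
Such fields $F$ have order type $N$. So it is enough to show that $B(M)$ meets the
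interval from $[N\cdot F]$ up to, but not including, $[N\cdot F^+]$.

Write $F^+=F(\eta)$ as in Lemma~\ref{lem:successor}, and let $L$ be the splitting
field of $p_N$ over $F$. Then $N$ and $L$ are linearly disjoint over $F$, and $N/F^+$
is Galois by Lemma~\ref{lem:normal}. Therefore the groups $\Gal(NL/N)$ and
$\Gal(NL/F^+L)$ commute with each other.

Choose $\sigma\in\Gal(NL/N)$ with $\sigma s\neq s$, and put $w=s+\sigma s\in L$. The
polynomial $x^2+x+Tw$ is irreducible over $F^+L(T)$. By
Theorem~\ref{thm:hilbert}.\ref{it:spec} there is $u\in F$ with
\begin{equation}\label{eq:u}
uw\notin\wp(F^+L).
\end{equation}

Assume that $B(M)$ misses the interval. The element $\eta us$ lies below
$[N\cdot F^+]$. So by \eqref{eq:cancel} there are $a\in N$ and $b\in F$ with
$\eta us+a+bs\in\wp M$. Since $a\in\wp N$, there is $y\in M$ with
\[
\wp(y)=(\eta u+b)s\in F^+L .
\]
Each element of $\Gal(NL/F^+L)$ sends $y$ to $y$ or to $y+1$, and commutes with
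$\sigma$. Hence it fixes $y+\sigma y$. Thus $y+\sigma y\in F^+L$, and
\[
(\eta u+b)w=\wp(y+\sigma y)\in\wp(F^+L).
\]
Now apply the automorphism of $F^+L$ over $L$ that sends $\eta$ to $\eta+1$, and add
the result to the original element. This gives $uw\in\wp(F^+L)$, contrary to
\eqref{eq:u}.
\end{proof}

\subsection{The length of a quadratic tower}

We can now locate the end of each run of quadratic steps.

\begin{lemma}\label{lem:quad}
An ordinal $\alpha>\tau$ is $2$-closed if and only if it is an $\varepsilon$-number.
\end{lemma}

\begin{proof}
Let $\alpha$ be an $\varepsilon$-number. We may assume that it lies in an interval
$(\theta,\theta']$. The fields $K_\xi$ with $\omega\leq\xi\leq\alpha$ are perfect, and
hence $(x^2+x)$-ready. By Lemma~\ref{lem:closing}, $\alpha$ is $2$-closed.

We prove the converse by induction on $\alpha$. It is clear if $\alpha$ is a limit of
$2$-closed ordinals above $\tau$. Otherwise there is a largest $2$-closed $N<\alpha$,
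and $N$ is $\tau$ or an $\varepsilon$-number. Let $M$ be as in Lemma~\ref{lem:seed}.
Put $\rho=\omega^\omega$ if $N=\tau$, and $\rho=N$ otherwise. Let $\varepsilon$ be the
least $\varepsilon$-number above $\rho$, which is also the least one above $N$. By the
first part, $\alpha\leq\varepsilon$.

Enumerate the fields from $M$ to $\alpha$ as $(M_\xi)_{\xi\leq\lambda}$. It suffices
to show that $\lambda\geq\varepsilon$. Put
\[
D_\xi=\{c_{M_\zeta}:\zeta<\xi\}\cup B(M_\xi),\qquad \delta_\xi=\ot(D_\xi),\qquad
\beta_\xi=\ot(B(M_\xi)).
\]
The constants in the first set lie below all elements of the second, so
$\delta_\xi=\xi+\beta_\xi$. By Lemma~\ref{lem:double},
$\delta_{\xi+1}=\delta_\xi+\beta_\xi$. At a limit $\xi$, the set $\wp M_\xi$ is the
union of the earlier sets $\wp M_\zeta$, so $D_\xi$ is the union of the earlier sets
$D_\zeta$. Moreover $\delta_0\geq\rho$, by Lemma~\ref{lem:seed}.

We claim that
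\begin{equation}\label{eq:absorb}
\xi+\rho\cdot2^\xi=\rho\cdot 2^\xi\qquad\text{for all }\xi<\varepsilon .
\end{equation}
Write $\xi=\omega\cdot\zeta+n$, so that $\rho\cdot2^\xi=\rho\cdot\omega^\zeta\cdot2^n$.
Since $\rho\cdot\omega^\zeta$ is a power of $\omega$, we only need
$\xi<\rho\cdot\omega^\zeta$. If $\zeta<\omega^\zeta$, then
$\xi<\omega\cdot(\zeta+1)\leq\rho\cdot\omega^\zeta$. Otherwise $\zeta$ is an
$\varepsilon$-number below $\varepsilon$. Then $\zeta\leq\rho$, and
$\xi<\zeta\cdot\zeta\leq\rho\cdot\omega^\zeta$. This proves \eqref{eq:absorb}.

By \eqref{eq:absorb}, if $\xi<\varepsilon$ and $\delta_\xi\geq\rho\cdot2^\xi$, then
also $\beta_\xi\geq\rho\cdot2^\xi$. By induction, both inequalities hold for every
$\xi<\varepsilon$ with $\xi\leq\lambda$. But $\beta_\lambda=0$, since $\alpha$ is
$2$-closed. Hence $\lambda\geq\varepsilon$.
\end{proof}

\section{Cubic, quartic and quintic closures}\label{sec:main}

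We first reduce all equations of degree at most five to four families. We then show
that each of the three families beyond the quadratic one costs a full step in the
Veblen hierarchy.

\subsection{Four families suffice}

Put
\[
g_1=x^2+x,\qquad g_2=x^3,\qquad g_3=x^5,\qquad g_4=x^5+x .
\]
The last of these arises from the action of
$A_5\cong\mathrm{SL}_2(\FF_4)=\mathrm{PGL}_2(\FF_4)$ on the projective line. Consider
the rational functions
\[
U=z^4+z,\qquad J=\frac{(z^{16}+z)^5}{(z^4+z)^{17}}=\frac{(U^3+1)^5}{U^{12}},\qquad
Y=\frac1{U^3+1}.
\]
The function $J$ has degree $60$. It is unchanged by $z\mapsto az+b$, for
$a\in\FF_4^\times$ and $b\in\FF_4$, and by $z\mapsto1/z$. So it is invariant under
$\mathrm{PGL}_2(\FF_4)$. Substituting $U^3=(1+Y)/Y$ gives
\begin{equation}\label{eq:klein}
Y^5+Y=1/J .
\end{equation}

\begin{lemma}\label{lem:generic}
For any field $K\supseteq\FF_4$, the polynomial $x^5+x+T$ has Galois group $A_5$ over
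$K(T)$.
\end{lemma}

\begin{proof}
Identify $T$ with $1/J$. Then $K(z)/K(T)$ is Galois with group $A_5$. The polynomial
is irreducible over $K(T)$, and has a root in $K(z)$ by \eqref{eq:klein}. Since $A_5$
is simple, $K(z)$ is its splitting field.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $K\geq\tau$ be a field ordinal.
\begin{enumerate}
\item $K$ is $g_1$-closed if and only if it is $2$-closed.
\item $K$ is $g_2$-closed if and only if it is $3$-closed, if and only if it is
$4$-closed.
\item\label{it:a5} If $K$ is $g_3$-closed, then every irreducible quintic over $K$ has
Galois group $A_5$.
\item $K$ is $g_4$-closed if and only if it is $5$-closed.
\end{enumerate}
In particular, for $i=2,3,4$, the field $K$ is $g_i$-ready if and only if it is
$g_{i-1}$-closed.
\end{lemma}

\begin{proof}
In each equivalence, being $n$-closed clearly implies being $g_i$-closed. The first
item holds because separable quadratic extensions are Artin--Schreier extensions.

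A $g_2$-closed field is $2$-closed, and by Kummer theory it has no cyclic cubic
extension. Every nontrivial subgroup of $S_4$ has a normal subgroup of index $2$ or
$3$. So such a field is $4$-closed.

The transitive subgroups of $S_5$ without a subgroup of index $2$ are $C_5$ and $A_5$.
Over a $g_3$-closed field, Kummer theory excludes $C_5$. This proves the third item.

Let $K$ be $g_4$-closed, and suppose that it is not $5$-closed. By the third item it
has a Galois extension $L$ with group $G=\mathrm{SL}_2(\FF_4)$. By the normal basis
theorem, $L\cong K[G]$ as a $G$-module. This module is self-dual, so it contains every
simple module, and in particular the natural module $K^2$. Let $z_1,z_2\in L$ be a
standard basis of such a submodule, and put $z=z_1/z_2$.

Then $z\notin K$, so $z\notin\FF_{16}$, and $J(z)$ is defined and nonzero. The group
$G$ acts on $z$ by fractional linear maps over $\FF_4$. Hence $c=1/J(z)$ lies in $K$.
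The polynomial $x^5+x+c$ has a root in $K$, so it splits there, as $K$ is $4$-closed.
By \eqref{eq:klein} we get $Y(z)\in K$. Thus $U(z)^3\in K$, whence $U(z)\in K$, and
finally $z\in K$. This is a contradiction.

The last assertion follows by inspecting the polynomials that precede $g_i$.
\end{proof}

\subsection{Every successor field forces a new constant}

The next lemma is the source of our lower bounds. Its content is that roots adjoined
with constants from $F$ cannot account for all the polynomials $g+c$ with $c\in F^+$,
even with the help of all earlier families.

\begin{lemma}\label{lem:new}
Let $g$ be one of $g_2,g_3,g_4$. Let $F$ be a successor field and let $\alpha>F$ be
$g$-closed. Then there is a field ordinal $K\in(F,\alpha)$ that is $g$-ready but not
$g$-closed, and such that $F\leq c_K<F^+$.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group of $g+T$ over $F(T)$. It is $C_3$, $C_5$ or $A_5$,
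respectively, so it is simple.

Write $F^+=F(\eta)$, and let $c\mapsto\bar c$ be the automorphism of $F^+$ over $F$
with $\bar\eta=\eta+1$. For indeterminates $T_1,T_2$, the elements $T_1+T_2\eta$ and
$T_1+T_2\bar\eta$ are algebraically independent generators of $F^+(T_1,T_2)$. So the
polynomial
\[
(g+T_1+T_2\eta)(g+T_1+T_2\bar\eta)
\]
has Galois group $G\times G$ over that field. By Lemma~\ref{lem:successor} and
Theorem~\ref{thm:hilbert}.\ref{it:spec}, there is $c\in F^+$ such that
$(g+c)(g+\bar c)$ has Galois group $G\times G$ over $F^+$. Let $E$ be the splitting
field of $g+c$ over $F^+$. Then $\Gal(E/F^+)=G$, and $E$ is not Galois over $F$.

The polynomial $g+c$ has no root in $F^+$, and it has one in $\alpha$. Let $H<\alpha$
be the largest field ordinal in which it has no root. For each field ordinal
$K\in[F^+,H]$ there are two possibilities.
\begin{enumerate}
\item[(a)] $K$ is not $g$-ready. Then $p_K<g$, so the Galois group of $p_K$ over any
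extension of $K$ has no quotient isomorphic to $G$. Indeed, for $g_2$ and $g_3$ we
have $\deg p_K<|G|$, and for $g_4$ that group is solvable.
\item[(b)] $K$ is $g$-ready. Then it is not $g$-closed, and $c_K\leq c<F^+$.
\end{enumerate}
Suppose, for a contradiction, that $c_K<F$ whenever (b) applies.

For such $K$, the polynomial $g+c_K$ has Galois group $G$ over $K$, by Kummer theory
or by Lemma~\ref{lem:algebra}.\ref{it:a5}. Its Galois group over $F$ contains this
group, and is a subgroup of $G$ because $g+c_K$ is a separable specialization of
$g+T$. So it is $G$ as well.

Let $R_0$ be the compositum of the splitting fields over $F$ of all these polynomials,
and put $R=F^+R_0$. Any finite number of them generate an extension of $F$ whose group
is a power of $G$. Hence $R_0$ contains no quadratic extension of $F$, and
\[
\Gal(R/F)=\Gal(F^+/F)\times\Gal(R_0/F).
\]
It follows that every subfield of $R$ that is Galois over $F^+$ is Galois over $F$.
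Thus $E\not\subseteq R$. Since $G$ is simple, $g+c$ still has Galois group $G$ over
$R$.

Now run through the fields $K\in[F^+,H]$ in increasing order. Starting from $R$,
adjoin all roots of $p_K$ whenever (a) applies, and take unions at limits. By
induction, the field reached just before $K$ is treated contains $K$. By (a) and the
simplicity of $G$, no step changes the Galois group of $g+c$. So $g+c$ is irreducible
over the final field. But that field contains $H^+$, in which $g+c$ has a root.
\end{proof}

\subsection{The classification}

We are ready to match the families $g_i$ with the Veblen functions.

\begin{theorem}\label{thm:main}
Let $\alpha>\tau$ and $1\leq i\leq 4$. Then $\alpha$ is $g_i$-closed if and only if it
is a value of $\varphi_i$. In particular:
\begin{enumerate}
\item $\alpha$ is $3$-closed if and only if it is $4$-closed, if and only if it is a
value of $\varphi_2$;
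\item $\alpha$ is $5$-closed if and only if it is a value of $\varphi_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $i$. The case $i=1$ is Lemma~\ref{lem:quad}. Let $i>1$. By
Lemma~\ref{lem:algebra} and the induction hypothesis, the $g_i$-ready fields above
$\tau$ are the values of $\varphi_{i-1}$.

If $\alpha$ is a value of $\varphi_i$, then it is a fixed point of $\varphi_{i-1}$. So
it is $g_i$-closed by Lemma~\ref{lem:closing}.

For the converse, let $\alpha$ be $g_i$-closed. The values of $\varphi_i$ are closed
under suprema. So, by a subsidiary induction, we may assume that $\alpha$ is not a
limit of transcendentals, and hence lies in an interval $(\theta,\theta']$. By
Lemma~\ref{lem:quad} it is an $\varepsilon$-number. Thus the successor fields $F$
between $\theta$ and $\alpha$ have order type $\alpha$.

The intervals $[F,F^+)$ are pairwise disjoint. By Lemma~\ref{lem:new}, each of them
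contains a constant used at some $g_i$-ready field in $(\theta,\alpha)$. By
Lemma~\ref{lem:constants}, these fields have order type at least $\alpha$. All of them
are values of $\varphi_{i-1}$. Hence $\alpha$ is a fixed point of $\varphi_{i-1}$,
that is, a value of $\varphi_i$.

The two final items follow from Lemma~\ref{lem:algebra}.
\end{proof}

So the least $3$-closed ordinal above $\tau$ is $\varphi_2(0)$, and the least
$5$-closed one is $\varphi_4(0)$. The theorem also gives the degree of every step up
to that point, and with it a list of all the fields.

\begin{corollary}
In this statement all operations are ordinal operations. The field ordinals strictly
between $\tau$ and $\varphi_4(0)$ are the ordinals
$\alpha=\omega^{\omega^\delta}<\varphi_4(0)$ with $\delta\geq\omega^\omega$, together
with their powers $\alpha^{d\cdot2^m}$ for $m<\omega$. Here
\[
d=\begin{cases}
2&\text{if $\alpha$ is not an $\varepsilon$-number,}\\
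3&\text{if $\alpha$ is an $\varepsilon$-number but not a value of $\varphi_2$,}\\
5&\text{if $\alpha$ is a value of $\varphi_2$.}
\end{cases}
\]
\end{corollary}

\begin{proof}
Take $\theta=\tau$. We have $K_0=[\omega^{\omega^{\omega^\omega}}]$ and
$K_{\xi+\omega}=[K_\xi^\omega]$. So the fields $K_\xi$, with $\xi$ zero or a limit,
are the listed ordinals $\alpha$. By Theorem~\ref{thm:main}, $\deg p_\alpha=d$. The
following $\omega$ steps are quadratic, by Lemmas~\ref{lem:tower}
and~\ref{lem:successor}.
\end{proof}

\begin{example}
In $\On$ we have
\[
\varphi_2(0)^5=\tau\qquad\text{and}\qquad\varphi_3(0)^5+\varphi_3(0)=\tau .
\]
\end{example}

\begin{proof}
For $c<\tau$, both $x^5+c$ and $x^5+x+c$ have roots in $\tau$. Put $t=s_\tau$. The
field $\varphi_2(0)$ is obtained from $\tau(t)$ by steps of degree $2$ and $3$, so
$x^5+t$ has no root in it. The field $\varphi_3(0)$ is obtained by purely inseparable
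and cyclic steps, so $x^5+x+t$ has no root in it, by Lemma~\ref{lem:generic}. In both
cases the constant used is therefore $t$.
\end{proof}

\section{Upper bounds in higher degrees}\label{sec:upper}

From degree six on, we no longer have a finite list of families that suffices.
Lemma~\ref{lem:closing} still applies, however, and the further coefficients turn into
further arguments of the Veblen function.

\subsection{Sextics}

For sextics, one additional parameter is enough.

\begin{theorem}\label{thm:six}
Every strongly critical ordinal is $6$-closed. In particular, the least $6$-closed
ordinal above $\tau$ is at most $\Gamma_0$.
\end{theorem}

\begin{proof}
We begin with the classical Tschirnhaus reduction. Let $K\geq\tau$ be $5$-closed and
let $L/K$ have degree $6$. For $y\in L$, let $e_1(y),e_2(y),e_3(y)$ be the
coefficients of $x^5,x^4,x^3$ in the characteristic polynomial of $y$. These are forms
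of degrees $1,2,3$ on $L$.

The kernel of $e_1$ has dimension at least $5$. As $K$ is $2$-closed, this kernel
contains a plane on which $e_2$ vanishes. As $K$ is $3$-closed, $e_3$ has a nontrivial
zero $y$ on that plane. We have $y\notin K$, since $e_2(a)=a^2$ for $a\in K$. So
$K(y)=L$, and the minimal polynomial of $y$ has the form $x^6+ax^2+bx+c$. After
multiplying $y$ by a suitable element of $K$, it becomes one of
\[
x^6+c,\qquad x^6+x+c,\qquad x^6+x^2+bx+c .
\]
Thus a $5$-closed field is $6$-closed as soon as all these polynomials have roots in
it.

In a $5$-closed field every $x^6+c$ has a root. So by Theorem~\ref{thm:main}, the
values of $\varphi_4$ are $(x^6+x)$-ready. By Lemma~\ref{lem:closing}, the values of
$\varphi_5$ are $(x^6+x)$-closed. Rescaling $x$ shows that they are
$(x^6+x^2)$-ready.

Put $h_b=x^6+x^2+bx$. We claim that every value $\alpha>b$ of $\varphi_{5+b}$ is
$h_b$-ready, and prove this by induction on $b$. The case $b=0$ was just treated. For
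$b'<b$, the ordinal $\alpha$ is a fixed point of $\varphi_{5+b'}$. So it is
$h_{b'}$-closed, by the induction hypothesis and Lemma~\ref{lem:closing}. This proves
the claim.

A strongly critical $\alpha$ is therefore $h_b$-ready for all $b<\alpha$. Hence all
the polynomials displayed above have roots in it.
\end{proof}

\subsection{The second transcendental}

The same induction can be run through all polynomials at once. For a nonzero sequence
$\bar a=(a_n,\dots,a_1)$ of ordinals, put $g_{\bar a}=a_nx^n+\dots+a_1x$.

\begin{lemma}\label{lem:ready}
Let $\bar a\neq0$. Every value $\alpha$ of $\varphi_{\bar a}$ that exceeds all entries
of $\bar a$ is $g_{\bar a}$-ready.
\end{lemma}

\begin{proof}
We use induction on $\bar a$. The ordinal $\alpha$ is an $\varepsilon$-number, and so
it is a field by Lemma~\ref{lem:tower}. A nonconstant polynomial over $\alpha$ that
precedes $g_{\bar a}$ has the form $g_{\bar b}+c$, where $0\neq\bar b<\bar a$ and all
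entries of $\bar b$ are below $\alpha$.

By Lemma~\ref{lem:veblen}, $\alpha$ is a fixed point of $\varphi_{\bar b}$. So the
values of $\varphi_{\bar b}$ below $\alpha$ that exceed all entries of $\bar b$ have
order type $\alpha$. By the induction hypothesis, these values and $\alpha$ itself are
$g_{\bar b}$-ready. By Lemma~\ref{lem:closing}, $g_{\bar b}+c$ has a root in $\alpha$.
\end{proof}

\begin{theorem}\label{thm:svo}
For $n\geq1$, the ordinal $\varphi(1,0,\dots,0)$ with $n+1$ zeros is $n$-closed.
Consequently the small Veblen ordinal is an algebraically closed subfield of $\On$.
The second transcendental $\tau_1$ is at most the small Veblen ordinal, and in
particular it is recursive.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ready} to the sequence $\bar a=(1,0,\dots,0)$ with $n$ zeros, for
which $g_{\bar a}=x^{n+1}$. A field is $x^{n+1}$-ready exactly when it is $n$-closed.
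The small Veblen ordinal is the union of the resulting increasing sequence of fields.
So it is $n$-closed for every $n$.
\end{proof}

We do not know whether Theorems~\ref{thm:six} and~\ref{thm:svo} are sharp. In
Lemma~\ref{lem:new} we used that the Galois group of a family does not occur among the
earlier families. For the sextics $h_b+c$, one would instead have to decide whether
closing under some families with a given Galois group already solves the others. This
is a question of the kind raised by Hilbert's sextic conjecture and his thirteenth
problem; see \cite{FW}.

\end{document}
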